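# Trajectories of Ornstein–Uhlenbeck processes driven by cylindrical Wiener and Lévy noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the solution of $dX=AX\,dt+dW$ can exist in a Hilbert space and yet be unbounded on every time interval. Thus the weight $t^{-\alpha}$ in the continuity theorem of Da Prato, Kwapień and Zabczyk cannot be dropped. We find its sharp replacement: the weight $(\log^*\frac1t)^\beta$, where $\log^*$ is the inverse of the tower function, guarantees continuity if and only if $\beta\ge1$. For contraction semigroups no weight is needed. We then prove càdlàg criteria for cylindrical Lévy noise in arbitrary separable Banach spaces. In particular, every Ornstein–Uhlenbeck process driven by a Hilbert space valued Lévy process has a càdlàg modification, whatever the semigroup.

## 1. Introduction

Let $A$ generate a $C_0$-semigroup $S$ on a real separable Banach space $E$, and let $L$ be a cylindrical Lévy process in $E$. Riedle [19] characterised when the Ornstein–Uhlenbeck process
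$$X(t)=\int_0^tS(t-s)\,dL(s)$$
*exists*, that is, when these cylindrical integrals are induced by $E$-valued random variables. He named the understanding of its irregular trajectories as a goal of the theory. We study these trajectories.

### Previous results

**Wiener noise.** Let $E=H$ be a Hilbert space and $L=BW$, where $W$ is a standard cylindrical Wiener process on a separable Hilbert space $U$ and $B:U\to H$ is bounded. Then $X$ exists if and only if
$$\int_0^1\|S(t)B\|_{HS}^2\,dt<\infty.\tag{1}$$
Da Prato, Kwapień and Zabczyk [6] proved in 1987 that $X$ has a continuous modification if (1) holds with an additional weight $t^{-\alpha}$, $\alpha>0$. For analytic semigroups (1) suffices [8]. To our knowledge, it has remained open whether (1) always suffices.

The known negative results concern other situations. The discontinuous examples of [10] have unbounded $B$. The scalar examples of [5] correspond to equations that have no solution [7]. Veraar and van Winden [20] recently constructed unbounded stochastic convolutions with *random* square integrable integrands, and showed that randomness is necessary in their setting.

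**Jump noise.** For $H$-valued noise, càdlàg paths are known for quasi-contraction semigroups and for semigroups with a group dilation [12, 9]. For cylindrical noise they often fail [4, 13]. Positive results concern diagonal equations [15] or analytic semigroups under moment conditions [17]. Scalar projections of diagonal equations are treated in [3].

### Results

Put $T_0=1$, $T_{i+1}=2^{T_i}$ and $\log^*x=\min\{i:T_i\ge x\}$. For $\beta\ge0$ consider the condition
$$\int_0^1\Big(\log^*\frac1t\Big)^\beta\,\|S(t)B\|_{HS}^2\,dt<\infty.\tag{$C_\beta$}$$

**Theorem 1.** *Let $E=H$ be a Hilbert space and $L=BW$.*

*(a) For every $\beta\in[0,1)$ there are an exponentially stable $C_0$-semigroup on $H=\ell^2$ and a vector $h\in H$ such that $(C_\beta)$ holds with $B=I$ and, almost surely,*
$$\sup_{t\in J\cap\mathbb Q}|\langle X(t),h\rangle|=\infty\quad\text{for every nonempty open interval }J\subset(0,\infty).$$

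*(b) If $(C_1)$ holds, then $X$ has a continuous modification.*

*(c) If $\|S(t)\|\le e^{\omega t}$ for some $\omega$, then (1) alone implies that $X$ has a continuous modification.*

Next consider cylindrical Lévy processes whose jumps lie in $E$:
$$L(t)x^*=t\langle a,x^*\rangle+W(t)B^*x^*+\int_0^t\!\!\int_{\|u\|\le1}\!\langle u,x^*\rangle\,\tilde N(ds,du)+\int_0^t\!\!\int_{\|u\|>1}\!\langle u,x^*\rangle\,N(ds,du).\tag{2}$$
Here $a\in E$, $B:U\to E$ is bounded, and $N$ is a Poisson random measure with intensity $ds\,\mu(du)$, independent of $W$. The Borel measure $\mu$ on $E\setminus\{0\}$ satisfies
$$\mu(\|u\|>r)<\infty\ \text{ for all }r>0,\qquad\sup_{\|x^*\|\le1}\int_{\|u\|\le1}\langle u,x^*\rangle^2\,\mu(du)<\infty.$$
Integrals against $L$ are defined term by term. The process $L$ need not be $E$-valued. In Hilbert spaces the form (2) is necessary for $X$ to be càdlàg (Proposition 7).

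With $\tau_i=1/T_i$, split $X(1)$ into the independent pieces
$$\Xi_i=\int_{1-\tau_i}^{1-\tau_{i+1}}S(1-s)\,dL(s),\qquad i\ge0.$$

**Theorem 2.** *Let $L$ have the form (2), suppose that $X$ exists, and suppose that*
$$\int_E(\|u\|^p\wedge1)\,\mu(du)<\infty\quad\text{for some }p<\infty.\tag{3}$$
*Then $X$ has a càdlàg modification, continuous if $\mu=0$, in each of the following cases.*

*(i) $E$ and $S$ are arbitrary, and $\sum_i\|\Xi_i\|<\infty$ almost surely.*

*(ii) $E$ is a Hilbert space and $\|S(t)\|\le e^{\omega t}$ for some $\omega$.*

Each $\Xi_i$ is a difference of copies of $X(\tau_i)$ and $X(\tau_{i+1})$. Hence (i) holds as soon as
$$\mathbb E\big(1\wedge\|X(t)\|\big)=O\big((\log^*\tfrac1t)^{-1-\varepsilon}\big)\qquad(t\to0)$$
for some $\varepsilon>0$. By Theorem 1(a) and Hölder's inequality, $\sum\|\Xi_i\|$ cannot be replaced by $\sum\|\Xi_i\|^r$ for any $r>1$.

The method also handles random integrands.

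**Theorem 3.** *Let $S$ be any $C_0$-semigroup on a separable Hilbert space $H$. Let $Y$ be an $H$-valued càdlàg locally square integrable martingale. Suppose that its scalar predictable bracket $\langle Y\rangle$ is almost surely locally Hölder continuous of some fixed positive order. Then $\int_0^tS(t-s)\,dY(s)$ has a càdlàg modification.*

This covers $dY=\Phi\,dL$ for a centred square integrable Lévy process $L$ and a predictable operator-valued $\Phi$ with $\|\Phi\|\in L^r_{\rm loc}$ almost surely, $r>2$. It is the jump analogue of the factorisation theorem. By [20], it fails for $r=2$.

**Corollary 4.** *Let $S$ be any $C_0$-semigroup on a separable Hilbert space $H$.*

*(a) If $L$ is an $H$-valued Lévy process, then $X$ has a càdlàg modification.*

*(b) Let $L$ be a symmetric $\alpha$-stable cylindrical Lévy process, $0<\alpha<2$, for which $X$ exists. Then $X$ has a càdlàg modification if and only if $L$ is $H$-valued.*

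Part (b) was known for diagonal equations [15]. We do not obtain a necessary and sufficient condition for every individual pair $(S,L)$. Example 8 shows that (3) cannot simply be omitted, even for self-adjoint $A$.

**Conventions.** We write $M=\sup_{t\le1}\|S(t)\|$, and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. Constants $C,c>0$ may depend on the semigroup and the noise, but not on times or summation indices. Since $t\mapsto X(r+t)-S(t)X(r)$ is a copy of $X$, it suffices to construct modifications of $X$ on one interval $[0,r]$. The standard Gaussian facts we use (concentration, integrability of suprema, Sudakov–Fernique, moments of chaos) are in [14].

## 2. The counterexample: proof of Theorem 1(a)

We combine two classical devices. One is a multiplier on a conditional basis [2], also used in [20]. The other is the Paley–Zygmund principle that lacunary oscillations align at some time.

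Choose $\varepsilon>0$ with $\beta<1-2\varepsilon$, and put $a_n=n^{-\varepsilon}$ and $c_n=n^{\varepsilon-1}$. Then
$$\sum_n n^\beta c_n^2<\infty,\qquad\sum_na_nc_n=\infty.\tag{4}$$
Define
$$\lambda_1=4,\qquad d_n=1+\lceil c_n^2\lambda_n\rceil,\qquad\lambda_{n+1}=4^{d_n+1}\lambda_n,\qquad\omega_{n,j}=4^j\lambda_n\quad(1\le j\le d_n).$$
The $\omega_{n,j}$ are distinct powers of $4$. Since $d_n\le\lambda_n+1$, we have $\lambda_{n+1}\le2^{2^{\lambda_n}}$, and hence $\lambda_n\le T_{2n}$.

**The space.** Equip $(-\pi,\pi)$ with the probability measure proportional to $|\theta|^{1-\varepsilon}d\theta$. Let $K$ be the closed span of $f_n(\theta)=e^{in\theta}$, $n\ge1$, in the corresponding complex $L^2$-space. By Babenko's theorem [1], $(f_n)$ is a normalised Schauder basis of $K$.

By Abel summation, the partial sums of $\sum a_ne^{in\theta}$ converge for $\theta\ne0$ and are bounded by $C|\theta|^{\varepsilon-1}$. This bound is square integrable for our measure. Hence $h=\sum_na_nf_n$ converges in $K$.

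Let $v_n=d_n^{-1/2}(1,\dots,1)\in\mathbb C^{d_n}$ and $F_n=v_n^\perp$. Form the orthogonal sum
$$H=K\oplus\bigoplus_nF_n.$$
Identify $H_n=\mathbb Cf_n\oplus F_n$ isometrically with $\mathbb C^{d_n}$ by sending $f_n$ to $v_n$. The spaces $H_n$ form a Schauder decomposition of $H$. Let $\pi_n$ be its coordinate projections and $\kappa=\sup_m\|\sum_{n\le m}\pi_n\|<\infty$. Then $\|\pi_n\|\le2\kappa$.

**The semigroup.** Put $V(0)=I$ and, for $t>0$,
$$V(t)=\sum_nV_n(t)\pi_n,\qquad V_n(t)=e^{-\lambda_nt}\operatorname{diag}\big(e^{i\omega_{n,j}t}\big)_{j\le d_n}.$$
We have $\|V_n(t)\|=e^{-\lambda_nt}$ and $\|V_n(t)-I\|\le\lambda_{n+1}t$. Let $m\ge1$ be the least index with $\lambda_{m+1}t>1$. Then
$$\|V(t)\|\le\kappa+2\kappa\sum_{n<m}\lambda_{n+1}t+2\kappa\sum_{n\ge m}e^{-\lambda_nt}\le9\kappa.$$
The semigroup law and strong continuity hold on the span of the $H_n$, and therefore on $H$. Also $\|V(t)\|\le2\kappa\sum_ne^{-\lambda_nt}$, so $V$ is exponentially stable.

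Regard $H$ as a real Hilbert space and put $S=V^*$. Each $V_n(t)\pi_n$ has complex rank one on $K$. Computing the Hilbert–Schmidt norm separately on $\bigoplus F_n$ and on $K$ gives, for $t\le1$,
$$\tfrac12\|S(t)\|_{HS}^2\le\sum_nd_ne^{-2\lambda_nt}+\Big(2\kappa\sum_ne^{-\lambda_nt}\Big)^2\le\sum_nd_ne^{-2\lambda_nt}+C\log^2\frac2t.$$
The weight $w(t)=(\log^*\frac1t)^\beta$ is at most $Ct^{-1/2}$. It is also at most $(2n+1)^\beta$ for $t\ge\tau_{2n+1}$. Since $\tau_{2n+1}\le2^{-\lambda_n}$,
$$\int_0^1w(t)e^{-2\lambda_nt}\,dt\le\frac{(2n+1)^\beta}{2\lambda_n}+C2^{-\lambda_n/2}\le\frac{Cn^\beta}{\lambda_n}.$$
As $d_n/\lambda_n\le c_n^2+2/\lambda_n$, condition $(C_\beta)$ follows from (4).

**Unboundedness.** Extend $W$ to negative times. Put $\varphi(r)=1_{r>0}V(r)h$ and
$$G(t)=\int_{-\infty}^t\langle\varphi(t-s),dW(s)\rangle.$$
This is a stationary, mean-square continuous Gaussian process. For $t\ge0$ it differs from $\langle X(t),h\rangle$ by the continuous process $\langle S(t)\int_{-\infty}^0S(-s)\,dW(s),h\rangle$. So it suffices to treat $G$. By Plancherel's theorem,
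$$\mathbb E|G(t)-G(0)|^2=\frac1\pi\int_{\mathbb R}(1-\cos\xi t)\,\|\hat\varphi(\xi)\|^2\,d\xi.\tag{5}$$

The orthogonal projection of $\hat\varphi(\xi)$ onto $F_n$ equals that of the vector $a_nd_n^{-1/2}(z_l)_{l\le d_n}$, where $z_l=(\lambda_n+i(\xi-\omega_{n,l}))^{-1}$. Its norm is at least $a_n(2d_n)^{-1/2}|z_j-z_l|$ for any $j\ne l$.

The intervals $I_{n,j}=[\omega_{n,j}-\lambda_n,\omega_{n,j}+\lambda_n]$ are pairwise disjoint. For $\xi\in I_{n,j}$ we have $|z_j|\ge1/(\sqrt2\lambda_n)$, and $|z_l|\le1/(11\lambda_n)$ for $l\ne j$. Since $d_n\ge2$,
$$\|\hat\varphi(\xi)\|^2\ge\frac{a_n^2}{9d_n\lambda_n^2}\qquad(\xi\in I_{n,j}).\tag{6}$$

Fix $n_0\le n_1$. For $\sigma=(\sigma_{n,j})_{n_0\le n\le n_1,\,j\le d_n}$ with entries in $\{0,1\}$, put
$$t_\sigma=\pi\sum_{n,j}\frac{\sigma_{n,j}}{\omega_{n,j}}\in\Big[0,\frac{\pi}{3\lambda_{n_0}}\Big].$$
Let $t=t_\sigma-t_{\sigma'}$, and suppose $\sigma_{n,j}\ne\sigma'_{n,j}$. In the product $\omega_{n,j}t$, the lower frequencies contribute a multiple of $4\pi$. The index $(n,j)$ contributes $\pm\pi$. The higher frequencies contribute at most $\pi/3$ in absolute value. Hence $\cos\omega_{n,j}t\le0$. Since $x^{-1}\sin x\ge-1/\pi$,
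$$\frac1{2\lambda_n}\int_{I_{n,j}}(1-\cos\xi t)\,d\xi=1-\cos(\omega_{n,j}t)\frac{\sin\lambda_nt}{\lambda_nt}\ge1-\frac1\pi.$$
Together with (5) and (6), this gives
$$\mathbb E|G(t_\sigma)-G(t_{\sigma'})|^2\ge c\sum_{n,j}(\sigma_{n,j}-\sigma'_{n,j})^2\frac{a_n^2}{d_n\lambda_n}.$$
Compare $G(t_\sigma)$ with $\sum\sigma_{n,j}a_n(d_n\lambda_n)^{-1/2}\gamma_{n,j}$, where the $\gamma_{n,j}$ are independent standard normal variables. The Sudakov–Fernique inequality yields
$$\mathbb E\max_\sigma G(t_\sigma)\ge c\sum_{n=n_0}^{n_1}a_n\Big(\frac{d_n}{\lambda_n}\Big)^{1/2}\ge c\sum_{n=n_0}^{n_1}a_nc_n.$$
By (4), stationarity and mean-square continuity, $\mathbb E\sup_{J\cap\mathbb Q}|G|=\infty$ for every nonempty open interval $J$. A countable Gaussian supremum that is finite with positive probability is integrable. So the supremum is almost surely infinite, simultaneously for all $J$ with rational endpoints. ∎

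## 3. Proof of Theorems 2 and 1(c)

Theorem 1(c) is a special case of Theorem 2(ii). We chain along very rapidly decreasing time scales and truncate the jumps differently at each scale. The truncation idea comes from bracketing in empirical process theory [16].

### 3.1. Scales and concentration

Put $k_{2i}=T_{i+3}$, $k_{2i+1}=T_{i+3}^2$ and $\delta_n=2^{-k_n}$. Then
$$\delta_{2i}=\tau_{i+4},\qquad k_0=16,\qquad k_n^2\le k_{n+1}\le2^{2\sqrt{k_n}}.\tag{7}$$
We may assume $p\ge2$. Put $b_n=\delta_n^{1/(3p)}$. By (3), $\mu(\|u\|>b)\le Cb^{-p}$ for $b\le1$.

For $0<b\le1$, let $L^b$ be the sum of the Wiener part of $L$ and its compensated jumps of norm at most $b$. Then $L-L^b$ is an $E$-valued compound Poisson process with drift.

**Lemma 5.** *Let $I\subset[0,t]\subset[0,1]$ be an interval, let $\Theta$ be an operator on $E$ with $\|\Theta\|\le1$, and put $\epsilon=|I|^{1/2}+b$. Then $Z=\Theta\int_IS(t-s)\,dL^b(s)$ exists in $L^2(\Omega;E)$, and*
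$$\mathbb P\big(\|Z\|>3\mathbb E\|Z\|+C\epsilon x\big)\le2e^{-x}\quad(x\ge1),\tag{8}$$
$$1\wedge\mathbb E\|Z\|\le C\big(\mathbb E(1\wedge\|Z\|)+\epsilon\big).\tag{9}$$
*Moreover, $\mathbb E\|Z\|$ is nondecreasing in $I$ and in $b$.*

*Proof.* We use Talagrand's inequality for Poisson processes, due to Reynaud-Bouret [18]. For a Poisson measure with finite intensity $\nu$, let $\zeta=\max_{k\le m}|\int\psi_k\,d\tilde N|$, where $|\psi_k|\le b$ and $\int\psi_k^2\,d\nu\le v$. Then, with a universal constant,
$$\mathbb P\big(\zeta>2\mathbb E\zeta+C(\sqrt{vx}+bx)\big)\le e^{-x}.$$
By $L^2$-approximation this extends to $\sigma$-finite $\nu$.

Let $(x_k^*)$ be a norming sequence of unit functionals, and let $q_m=\max_{k\le m}|\langle\cdot,x_k^*\rangle|$. The variable $q_m(Z)$ is defined through scalar integrals, whose variances are at most $C|I|$. The Gaussian and Poisson parts of $Z$ are independent and centred, so the mean of $q_m$ on either part is at most $\mathbb Eq_m(Z)$. Gaussian concentration and the inequality above give (8) for $q_m$, uniformly in $m$. In particular $\|q_m(Z)\|_2\le C(\mathbb Eq_m(Z)+\epsilon)$. By the Paley–Zygmund inequality,
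$$\mathbb Eq_m(Z)\ge\epsilon\quad\Longrightarrow\quad\mathbb P\big(q_m(Z)\ge\tfrac12\mathbb Eq_m(Z)\big)\ge c.\tag{10}$$

The integral $Z^0=\int_0^tS(t-s)\,dL^1(s)$ is $E$-valued because $X$ exists. So (10) forces $\sup_m\mathbb Eq_m(Z^0)<\infty$, and hence $Z^0\in L^2(\Omega;E)$. The integral for general $I$ and $b$ is the conditional expectation of $Z^0$ given the corresponding part of the noise. This proves existence and monotonicity. Letting $m\to\infty$ gives (8), and (10) gives (9). ∎

By (7), $(\delta_n^{1/2}+b_n)k_{n+1}\le C4^{-n}$. Take at most $2\delta_{n+1}^{-2}$ variables $Z^{(j)}$ as in Lemma 5, with $|I|\le2\delta_n$ and $b=b_n$. A union bound in (8) gives
$$\Big\|\max_j\|Z^{(j)}\|\Big\|_2\le3\max_j\mathbb E\|Z^{(j)}\|+C4^{-n}.\tag{11}$$

### 3.2. The decomposition

For $t\in[0,1]$ put $t_n=(\delta_n\lfloor t/\delta_n\rfloor-\delta_n)^+$. Then $t_n\uparrow t$ and $t-t_n<2\delta_n$. Also $t-t_n\ge\delta_n$ unless $t_n=0$. Define
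$$Z_n(t)=S(t-t_{n+1})\int_{(t_n,t_{n+1}]}S(t_{n+1}-s)\,dL^{b_n}(s),$$
$$J_n(t)=\int_{(t_{n+1},t]}S(t-s)\,d(L^{b_n}-L^{b_{n+1}})(s),$$
$$X_0(t)=S(t-t_0)X(t_0)+\int_{(t_0,t]}S(t-s)\,d(L-L^{b_0})(s).$$
These processes are càdlàg. Indeed, each $t_n$ is a right-continuous step function of $t$, and the integrals in $J_n$ and $X_0$ are pathwise.

Let $R_n(t)=\int_{(t_n,t]}S(t-s)\,dL^{b_n}(s)$. Then $X=X_0+R_0$ and $R_n-R_{n+1}=Z_n+J_n$. Moreover $\langle R_n(t),x^*\rangle\to0$ in $L^2$ for each $x^*$. Therefore, if
$$X_0+\sum_nZ_n+\sum_nJ_n\tag{12}$$
converges uniformly on $[0,1]$ almost surely, its sum is a càdlàg modification of $X$.

If $\mu=0$, this modification is continuous. It can jump only at dyadic rationals. At a fixed $t$, the jump is the limit of $X(t)-S(t-r)X(r)$ as $r\uparrow t$, and each scalar projection of this expression tends to $0$ in $L^2$.

**The series $\sum J_n$.** Jumps of norm greater than $b_{n+1}$ arrive at rate at most $C\delta_{n+1}^{-1/3}$. The expected number of pairs of such jumps in $[0,1]$ within time $2\delta_{n+1}$ of each other is at most $C\delta_{n+1}^{1/3}$. By Borel–Cantelli, almost surely there is no such pair for large $n$. Then $J_n(t)$ consists of at most one jump and a compensator, so
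$$\sup_t\|J_n(t)\|\le Mb_n+C\delta_{n+1}^{2/3}.$$
Thus $\sum J_n$ converges uniformly.

**The terms $Z_n$.** Put $z_n=\sup_{t\le1}\|Z_n(t)\|$. If $t'\le t$ lie in the same cell $[j\delta_{n+1},(j+1)\delta_{n+1})$, then
$$Z_n(t)=S(t-t')Z_n(t').\tag{13}$$
Also, $Z_n(t)$ involves only times $s$ with $\delta_{n+1}\le t-s\le2\delta_n$. By (11), (13), stationarity of the noise and monotonicity in Lemma 5,
$$\|z_n\|_2\le C(m_n+4^{-n}),\qquad m_n:=\mathbb E\Big\|\int_{1-2\delta_n}^{1-\delta_{n+1}}S(1-s)\,dL^1(s)\Big\|.\tag{14}$$

### 3.3. Case (i)

Let $\Xi_i'$ and $\Xi_i''$ be defined like $\Xi_i$, with $L$ replaced by $L^1$ and by $L^b$, $b=\tau_i^{1/(3p)}$, respectively. Since $L-L^1$ has finite variation, $\sum\|\Xi_i-\Xi_i'\|<\infty$ almost surely. Also $\mathbb E\|\Xi_i'-\Xi_i''\|\le C\tau_i^{2/3}$. Hence $\sum\|\Xi_i''\|<\infty$ almost surely.

By independence, $\sum\mathbb E(1\wedge\|\Xi_i''\|)<\infty$. Now (9) gives $\sum\mathbb E\|\Xi_i''\|<\infty$, and so $\sum\mathbb E\|\Xi_i'\|<\infty$.

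For $n\in\{2i,2i+1\}$ we have $[\delta_{n+1},2\delta_n]\subset[\tau_{i+5},\tau_{i+3}]$. Therefore $m_n\le\mathbb E\|\Xi'_{i+3}\|+\mathbb E\|\Xi'_{i+4}\|$. By (14), $\sum z_n<\infty$ almost surely. ∎

### 3.4. Case (ii)

Here we know only that $(m_n)\in\ell^2$. We show that the $Z_n(t)$ are almost orthogonal, uniformly in $t$.

Put $S_0(t)=e^{-\omega t}S(t)$. Let $Q$ be the covariance operator of $L^1(1)$, which dominates that of every $L^b(1)$. The function $g(r)=\|S_0(r)Q^{1/2}\|_{HS}^2$ is nonincreasing, and it is integrable on $(0,1)$ by Lemma 5. Hence $g(r)\le C/r$ for $r\le1$. Since $m_n^2\le C\int_{\delta_{n+1}}^{2\delta_n}g$, estimate (14) gives $\sum z_n^2<\infty$ almost surely.

Let $D_s=(I-S_0(s)^*S_0(s))^{1/2}$, a contraction. Then
$$\langle x,y\rangle=\langle S_0(s)x,S_0(s)y\rangle+\langle D_sx,D_sy\rangle,\qquad\|D_sS_0(r)x\|\le\|D_{2s}x\|\quad(0\le r\le s).\tag{15}$$
Put $s_n=\delta_{n+1}^2$, and define
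$$z_n'=\sup_t\|D_{s_n}Z_n(t)\|,\qquad z_n''=\sup_t\|S_0(s_{n-2})Z_n(t)\|\quad(n\ge2).$$
For fixed $t$, the Itô isometry gives
$$\mathbb E\|D_{2s_n}Z_n(t)\|^2\le C\int_{\delta_{n+1}}^{2\delta_n}\big(g(r)-g(r+2s_n)\big)\,dr\le Cs_ng(\delta_{n+1})\le C\delta_{n+1},$$
$$\mathbb E\|S_0(s_{n-2})Z_n(t)\|^2\le C\delta_ng(s_{n-2})\le C\delta_n\delta_{n-1}^{-2}\le C\delta_n^{1/2}.$$
By (13) and (15), $z_n'\le C\max\|D_{2s_n}Z_n(t')\|$, where $t'$ runs over $s_n\mathbb Z\cap[0,1]$. By (13), $z_n''$ is likewise bounded by $M$ times a maximum over $\delta_{n+1}\mathbb Z\cap[0,1]$. So (11) gives $\|z_n'\|_2+\|z_n''\|_2\le C4^{-n}$. In particular, $\sum z_n'$ and $\sum_n\sum_{m\ge n+2}z_m''$ are almost surely finite.

Fix $t$ and $n_0\le n_1$. Let $U_n$ be the sum of the $Z_m(t)$ with $n\le m\le n_1$ and $m\equiv n\pmod2$. Let $R=\max_{n_0\le n\le n_1}\|U_n\|$. For $m\ge n+2$, contractivity gives $\|S_0(s_n)Z_m(t)\|\le z_m''$. So (15) with $s=s_n$ gives
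$$|\langle Z_n(t),U_{n+2}\rangle|\le z_n\sum_{m\ge n+2}z_m''+z_n'R.$$
Expanding $\|U_n\|^2=\|Z_n(t)+U_{n+2}\|^2$ repeatedly, we obtain
$$R^2\le\sum_{n\ge n_0}\Big(z_n^2+2z_n\sum_{m\ge n+2}z_m''\Big)+2R\sum_{n\ge n_0}z_n'.$$
Thus almost surely $R\to0$ as $n_0\to\infty$, uniformly in $t$ and $n_1$. Hence $\sum Z_n$ converges uniformly. ∎

## 4. The endpoint: proof of Theorem 1(b)

Theorem 2(i) and the Cauchy–Schwarz inequality give continuity under $(C_\beta)$ for $\beta>1$. To reach $\beta=1$ we must improve on the triangle inequality. We show that
$$(C_\beta)\ \text{ suffices whenever }\ \beta>\log_2(2-\eta),\qquad\text{where }\eta=\frac1{26M^6}.$$
The model is the Gurariĭ–James estimate for basic sequences [11]. In place of the basis projections we use $S(s)$, which nearly annihilates recent noise but cannot suddenly annihilate older noise.

### 4.1. Stationary blocks

Extend $W$ to $\mathbb R$. Put $X(r,t)=\int_r^tS(t-s)B\,dW(s)$ and $g(r)=\|S(r)B\|_{HS}^2$. For $r\le1$ we have $rg(r)\le M^2\int_0^rg\le C$.

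For a Hilbert–Schmidt operator $\Phi$, the factorisation method [6] gives a continuous version of $\int_0^tS(t-s)\Phi\,dW(s)$, with
$$\mathbb E\sup_{t\le\rho}\Big\|\int_0^tS(t-s)\Phi\,dW(s)\Big\|^4\le C\rho^2\|\Phi\|_{HS}^4\qquad(\rho\le2).$$
Take $\Phi=S(\delta)B$. Use the identity $X(r,t)=X(r_0,t)-S(t-r)X(r_0,r)$, and cover $[-2,2]$ by $O(1/\rho)$ overlapping intervals of length $2\rho$. This gives a jointly continuous version of $S(\delta)X(r,t)$ with
$$\Big\|\sup_{r,t\in[-2,2],\ 0\le t-r\le\rho}\|S(\delta)X(r,t)\|\Big\|_4\le C\rho^{1/4}\delta^{-1/2}\qquad(0<\rho,\delta\le1).\tag{16}$$

With $\delta_n$ as in (7), define continuous stationary processes and constants by
$$Y_n(t)=S(\delta_{n+1})X(t-\delta_n,t-\delta_{n+1}),\qquad y_n^2=\int_{\delta_{n+1}}^{\delta_n}g,\qquad\rho_n=\delta_{n+1}^6.$$
Since $\log^*(1/\delta_n)\ge n/2$, condition $(C_\beta)$ implies $\sum n^\beta y_n^2<\infty$. We need three estimates.

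First, for $0\le h\le\rho_n$,
$$Y_n(t+h)-S(h)Y_n(t)=S(\delta_{n+1})X(t-\delta_{n+1},t+h-\delta_{n+1})-S(\delta_n)X(t-\delta_n,t+h-\delta_n).$$
So (16) gives
$$e_n:=\sup_{|t|\le1,\ 0\le h\le\rho_n}\|Y_n(t+h)-S(h)Y_n(t)\|,\qquad\|e_n\|_2\le C\delta_{n+1}.\tag{17}$$

Second, the covariance operator of $Y_n(t)$ has norm at most $C\delta_n$. Gaussian concentration on a grid of mesh $\rho_n$, together with (17) and (7), gives
$$\mathbb E\sup_{[0,1]}\|Y_n\|^2\le C(y_n^2+\delta_nk_{n+1}+\delta_{n+1}^2)\le C(y_n^2+\delta_n^{1/2}).\tag{18}$$

Third, for $m\ge n+2$, (16) and (7) give
$$\Big\|\sup_{[0,1]}\|S(\rho_n^2)Y_m\|\Big\|_2\le C\delta_m^{1/4}\delta_{m-1}^{-6}\le C\delta_m^{1/8}.\tag{19}$$

### 4.2. A gain over the triangle inequality

For a finite set $F$ of indices, put $Y_F=\sum_{n\in F}Y_n$ and $v(F)=\mathbb E\sup_{[0,1]}\|Y_F\|^2$.

**Lemma 6.** *If $a=\min F$ and $\min F'\ge\max F+2$, then*
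$$v(F\cup F')\le(2-\eta)\big(v(F)+v(F')\big)+C\delta_a^{1/4}.$$

*Proof.* Put $n=\max F$, $\rho=\rho_n$, $s=\rho^2$ and $\ell=\log(1/\rho)$. Write $y=Y_F$, $z=Y_{F'}$, $f=\|y\|^2$ and $e_F=\sum_{j\in F}e_j$. By (17), $\|e_F\|_2\le C\delta_a$, and for $t\in[0,1]$ and $h\in[s,\rho]$,
$$f(t)\le2M^2f(t-h)+2e_F^2,\qquad f(t+h)\le2M^2\|S(s)y(t)\|^2+2e_F^2.$$
Average both inequalities against the probability measure $dh/(\ell h)$ on $[s,\rho]$. This gives
$$f(t)\le4M^4\|S(s)y(t)\|^2+2M^2|D(t)|+6M^2e_F^2,\tag{20}$$
where
$$D(t)=\frac1\ell\int_s^\rho\big(f(t-h)-f(t+h)\big)\frac{dh}h.$$

We claim that $\mathbb E\sup_{[0,1]}|D|\le C\delta_a^{1/2}$. If $\Gamma$ is the covariance operator of $y(0)$, then
$$\sigma^2:=\operatorname{Var}f(0)=2\operatorname{tr}\Gamma^2\le2\|\Gamma\|\operatorname{tr}\Gamma\le C\delta_a.$$
The process $D$ is obtained from the stationary process $f-\mathbb Ef$ by a Fourier multiplier of modulus
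$$\frac2\ell\Big|\int_s^\rho\frac{\sin\xi h}h\,dh\Big|\le\frac C\ell\min\Big(1,\frac1{s|\xi|}\Big).$$
The spectral representation of $f-\mathbb Ef$ therefore gives the case $q=2$ of
$$\|D(t)\|_q\le\frac{Cq\sigma}\ell,\qquad\|D(t)-D(t')\|_q\le\frac{Cq\sigma}\ell\,\frac{|t-t'|}s.$$
These bounds extend to all $q\ge2$, because the variables lie in the second Wiener chaos.

On an interval $I$ of length $s$, dyadic chaining yields
$$\Big\|\sup_I|D|\Big\|_q\le\frac{Cq\sigma}\ell\sum_{j\ge0}2^{j/q-j}\le\frac{Cq\sigma}\ell.$$
Summing $q$-th moments over $1/s$ such intervals gives $\|\sup_{[0,1]}|D|\|_q\le Cs^{-1/q}q\sigma/\ell$. Take $q=\ell$, so that $s^{-1/q}=e^2$. This proves the claim.

Now insert $\|S(s)y\|\le M\|y-z\|+\|S(s)z\|$ into (20). On $[0,1]$ we get $\|y\|^2\le8M^6\|y-z\|^2+\Delta$, where
$$\Delta=8M^4\sup_{[0,1]}\|S(s)z\|^2+2M^2\sup_{[0,1]}|D|+6M^2e_F^2.$$
By (19) and the claim, $\mathbb E\Delta\le C\delta_a^{1/4}$. Furthermore,
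$$\|y\|^2+\|z\|^2\le3\|y\|^2+2\|y-z\|^2\le\eta^{-1}\|y-z\|^2+3\Delta.$$
The parallelogram law now gives
$$\|y+z\|^2\le(2-\eta)\big(\|y\|^2+\|z\|^2\big)+3\eta\Delta.$$
Take suprema and expectations. ∎

### 4.3. Conclusion

Let $F_j$ be the set of the $2^j$ indices of a given parity in $[2^{j+1},2^{j+2})$. Bisect it $j$ times, applying Lemma 6 at each step. With (18), this gives
$$v(F_j)\le C(2-\eta)^j\sum_{n\in F_j}y_n^2+C4^j\delta_{2^{j+1}}^{1/4}\le C\big((2-\eta)2^{-\beta}\big)^j+C4^j\delta_{2^{j+1}}^{1/4}.$$
Hence $\sum_jv(F_j)^{1/2}<\infty$ for both parities. So $\sum_{n<2^j}Y_n$ converges uniformly on $[0,1]$ almost surely. Its limit is a continuous version of $t\mapsto X(t-\delta_0,t)$.

Finally, for $0\le t\le\delta_0$,
$$X(t)=X(t-\delta_0,t)-S(t)X(t-\delta_0,0).$$
The process $r\mapsto X(-r,0)$ is an indefinite Wiener integral in reversed time, so it has a continuous version. Thus $X$ has a continuous modification. ∎

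## 5. Proof of Theorem 3

By rescaling time, it suffices to work on $[0,1]$. Choose $\theta>0$ smaller than the Hölder order. The $\theta$-Hölder seminorm of $\langle Y\rangle$ on $[0,t]$ is then adapted, continuous in $t$, and zero at $t=0$. By stopping, we may assume that
$$\langle Y\rangle_t-\langle Y\rangle_r\le K(t-r)^\theta\qquad(0\le r\le t\le1)$$
for a constant $K$. The compensator $\nu$ of the jump measure of $Y$ then satisfies
$$\int_{I\times H}\|u\|^2\,d\nu\le K|I|^\theta\tag{21}$$
for every interval $I\subset[0,1]$. In particular, $\nu$ has no atoms in time.

Let $Y^b$ be $Y$ minus the compensated sum of its jumps of norm greater than $b$. Then $\|\Delta Y^b\|\le b$ and $d\langle Y^b\rangle\le d\langle Y\rangle$. Use the decomposition (12) with $Y,Y^b$ in place of $L,L^b$, and with the scales $\delta_n=2^{-n}$ and $b_n=\delta_n^{\theta/6}$.

The Burkholder–Rosenthal inequality gives $\|Z_n(t)\|_q\le C_q(\delta_n^{\theta/2}+b_n)$ for $q\ge2$. By (13), $\|z_n\|_q\le C_q\delta_n^{\theta/6-1/q}$. This is summable for $q>6/\theta$.

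For $J_n$, write $b=b_{n+1}$ and $\delta=\delta_{n+1}$. By (21), the expected number of jumps of norm greater than $b$ is at most $Kb^{-2}$. Given the past at any stopping time, the expected number of such jumps in the next $2\delta$ time units is at most $K(2\delta)^\theta b^{-2}$. So the expected number of pairs within time $2\delta$ of each other is at most $C\delta^\theta b^{-4}=C\delta^{\theta/3}$.

The compensator in $J_n$ has norm at most $MK(2\delta)^\theta/b$, again by (21). By Borel–Cantelli, almost surely for large $n$,
$$\sup_t\|J_n(t)\|\le Mb_n+C\delta_{n+1}^{5\theta/6}.$$
Thus (12) converges uniformly. ∎

## 6. Necessary conditions and proof of Corollary 4

The next proposition rests on the observation, used in [4, 13], that $X$ inherits the jumps of $L$.

**Proposition 7.** *Let $L$ be any cylindrical Lévy process in a separable Hilbert space $H$. If $X$ exists and has a càdlàg modification, then $L$ has the law of a process of the form (2).*

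*Proof.* Take $X$ càdlàg, and let $R=(\lambda-A)^{-1}$ for a large $\lambda$. By [13, Section 4], $X$ is a weak solution of $dX=AX\,dt+dL$. Hence
$$\hat L(t)=RX(t)-\int_0^tARX(s)\,ds$$
satisfies $\langle\hat L(t),h\rangle=L(t)R^*h$ for all $h\in H$. So $\hat L$ is an $H$-valued Lévy process with jumps $R\,\Delta X$.

The injective operator $R$ is a Borel isomorphism onto its range. Therefore the jumps of $X$ form a Poisson random measure with intensity $ds\,\mu(du)$. Since $X$ is càdlàg, $\mu(\|u\|>r)<\infty$ for all $r>0$.

Subtract from $L$ the compound Poisson process formed by the jumps of norm greater than $1$. On $D(A^*)=R^*H$, the remainder is independent of that process and has characteristic exponent
$$im(h)-\tfrac12q(h)+\int_{\|u\|\le1}\big(e^{i\langle u,h\rangle}-1-i\langle u,h\rangle\big)\,\mu(du).$$
Here $m$ is linear and $q$ is a nonnegative quadratic form. By continuity of $h\mapsto L(1)h$ in probability, the exponent tends to $0$ as $\|h\|\to0$.

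Take real parts and use $1-\cos x\ge x^2/3$ for $|x|\le1$. By homogeneity,
$$q(h)+\int_{\|u\|\le1}\langle u,h\rangle^2\,\mu(du)\le C\|h\|^2.$$
Taking imaginary parts then shows that $m$ is bounded. So $m=\langle a,\cdot\rangle$ and $q=\|B^*\cdot\|^2$ for some $a\in H$ and some bounded $B$. By density of $D(A^*)$, the characteristic function of $L$ is that of (2). ∎

*Proof of Corollary 4.* (a) Write $L$ as a compound Poisson process with drift plus a square integrable martingale with bracket $ct$. The convolution of the first part is càdlàg pathwise. Theorem 3 applies to the second part.

(b) Sufficiency is (a). Conversely, suppose $X$ is càdlàg, and let $\mu$ be given by Proposition 7. By stability there is no Gaussian part, and the finite-dimensional projections of $\mu$ are homogeneous of degree $-\alpha$. Monotone convergence along increasing orthogonal projections gives
$$\mu(\|u\|>r)=r^{-\alpha}\mu(\|u\|>1)<\infty.$$
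Hence $\int(\|u\|^2\wedge1)\,d\mu<\infty$. So $\mu$ is a Lévy measure on $H$, and $L$ is induced by an $H$-valued Lévy process. ∎

**Example 8 (condition (3) cannot be omitted in Theorem 2(ii)).** Put $r_n=n^3$ and $\lambda_n=r_n^2\,r_n!$. Let $H=\bigoplus_n\mathbb R^{\lambda_n}$, with $A=-\lambda_n$ on the $n$-th block. Drive the coordinates independently. In block $n$ use rate-one compound Poisson processes with symmetric jumps $\pm1/n$. This noise has the form (2), and $X$ exists because $\mathbb E\|X(t)\|^2\le\sum n^{-2}$.

Divide $[0,1]$ into $\lambda_n$ equal intervals. On each of them, independently, block $n$ has exactly $r_n$ jumps, all in distinct coordinates, with probability at least $1/(2e\,r_n!)$. The probability that this happens on none of them is at most $\exp(-r_n^2/2e)$. On an interval $(s,t]$ where it does happen,
$$\|X(t)-S(t-s)X(s)\|\ge\frac{\sqrt{r_n}}{en}=\frac{\sqrt n}e.$$
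By Borel–Cantelli, $X$ is almost surely unbounded on $[0,1]\cap\mathbb Q$.
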